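\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\re{\mathbb R}
\newcommand\z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\cB{\mathcal B}
\newcommand\cR{\mathcal R}
\newcommand\Ob{\overline\Omega}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\cl{\operatorname{cl}}

\title[Approximation of Besov and T--L maps into manifolds]
{Approximation of Besov and Triebel--Lizorkin maps into manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
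We determine when Besov and Triebel--Lizorkin maps from a smooth bounded domain into a closed manifold can be approximated in norm by smooth maps into the same manifold. All $s>0$ and $1\le p,q<\infty$ are covered. The answer agrees with the one for Sobolev maps, with one exception: in $B^s_{p,q}$ with $sp$ an integer and $q>p$, the local topological obstruction disappears, and on a ball smooth maps are dense for every target. For $s<1$, the same conditions characterize approximation by H\"older maps in the Lusin sense and in norm.
\end{abstract}

\maketitle

\section{Introduction}

A Lusin type theorem for weakly differentiable functions has two parts: a function becomes more regular after a change in a small set, and the change is small in norm. Mal\'y \cite{Ma} found H\"older continuous approximants of this kind for Sobolev functions, and his result was developed further in \cite{HjKi}, \cite{BHS} and \cite{HN}. Heikkinen and Tuominen \cite{HT} proved it for Besov and Triebel--Lizorkin functions on doubling metric spaces. In their Besov theorem, the exceptional set has small Netrusov--Hausdorff content, a quantity which adds up the costs of different scales in $\ell^{q/p}$.

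These proofs replace a function by a mixture of its averages or medians. Such a mixture does not respect a nonlinear constraint on the values, and under a constraint the approximation may be impossible. Schoen and Uhlenbeck \cite{SU} observed that $x/|x|$ is not a limit of smooth sphere-valued maps in $W^{1,2}$ on the unit ball of $\re^3$. For $W^{1,p}$-maps into a closed manifold, the density problem was solved by Bethuel \cite{Be1} and by Hang and Lin \cite{HL}, who found an additional global obstruction; see also \cite{H}. The theory was extended to $W^{m,p}$ by Bousquet, Ponce and Van Schaftingen \cite{BPV}, to $W^{s,p}$ with $s<1$ by Brezis and Mironescu \cite{BM}, and to all $s>0$ by Detaille \cite{De}.

All these works restrict a map to a generic skeleton. In $B^s_{p,q}$ with $q>p$, this step breaks down: Mironescu, Russ and Sire \cite{MRS} and Brasseur \cite{Br} showed that the restrictions of a function to almost all parallel hyperplanes may leave the space.

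\smallskip
In this paper, we solve the density problem in the Besov and Triebel--Lizorkin scales. Throughout, $\Omega\subset\rn$ is a bounded smooth domain, $\cN\subset\re^\nu$ is a compact connected smooth manifold without boundary, and
\[
s>0,\qquad 1\le p,q<\infty,\qquad k=\lfloor sp\rfloor .
\]
The letter $A$ stands for $B^s_{p,q}$ or $F^s_{p,q}$. We set $\theta=q/p$ in the Besov case and $\theta=1$ in the Triebel--Lizorkin case.

Fix a triangulation of $\Ob$. The global condition of Hang and Lin is
\begin{itemize}
\item[$(E_k)$] for every continuous map from the $k$-skeleton of $\Ob$ to $\cN$, the restriction to the $(k-1)$-skeleton extends continuously to $\Ob$.
\end{itemize}
It does not depend on the triangulation, and it holds if $k\le1$ or if $\Omega$ is contractible; see the Appendix.

Our first result covers all Triebel--Lizorkin spaces and most Besov spaces.

\begin{theorem}\label{main 1}
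If $sp\ge n$, then $C^\infty(\Ob;\cN)$ is dense in $A(\Omega;\cN)$. Let $sp<n$, and assume that $\theta\le1$ or that $sp$ is not an integer. Then $C^\infty(\Ob;\cN)$ is dense in $A(\Omega;\cN)$ if and only if $(E_k)$ holds and $\pi_k(\cN)$ is trivial.
\end{theorem}

In the remaining case, which we call \emph{exceptional}, the homotopy group plays no role.

\begin{theorem}\label{main 2}
Let $sp=k<n$ and $q>p$. Then $C^\infty(\Ob;\cN)$ is dense in $B^s_{p,q}(\Omega;\cN)$ if and only if $(E_k)$ holds.
\end{theorem}

\begin{corollary}
Let $\Omega$ be a ball. Smooth maps are dense in $F^s_{p,q}(\Omega;\cN)$ if and only if $sp\ge n$ or $\pi_k(\cN)$ is trivial. They are dense in $B^s_{p,q}(\Omega;\cN)$ if and only if one of these conditions holds, or $sp$ is an integer and $q>p$.
\end{corollary}

Theorem \ref{main 1} is known for the Sobolev spaces $B^s_{p,p}$, $s\notin\mathbb N$, and $F^m_{p,2}$, $p>1$, by the works cited above, and the case $sp\ge n$ is the argument of \cite{SU}. For $1\le sp<n$, we know of no earlier characterization in the other spaces. Theorem \ref{main 2} has no Sobolev counterpart. Hang and Lin conjectured that $(E_k)$ characterizes \emph{weak} sequential density in $W^{1,k}$, and Bethuel \cite{Be2} disproved this. In the exceptional Besov spaces, their condition characterizes even density in norm.

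For $s<1$, we obtain the theorems of \cite{HT} for maps into manifolds, exactly when this is possible.

\begin{theorem}\label{main 3}
Let $0<\beta<s<1$. Then $C^\infty(\Ob;\cN)$ is dense in $A(\Omega;\cN)$ if and only if for each $u\in A(\Omega;\cN)$ and $\eps>0$ there are an open set $O$ and a map $v\in A(\Omega;\cN)$ such that
\begin{enumerate}
\item $u=v$ almost everywhere in $\Omega\setminus O$,
\item $v$ is $\beta$-H\"older continuous in $\Ob$,
\item $\|u-v\|_{A(\Omega)}<\eps$,
\item $\cH^{(s-\beta)p,\theta}(O)<\eps$.
\end{enumerate}
\end{theorem}

Here $\cH^{(s-\beta)p,\theta}$ is the Netrusov--Hausdorff content of Section \ref{content}. We do not treat $p<1$, $q<1$ or $q=\infty$.

\smallskip
The outline of the proof comes from \cite{Be1}, \cite{HL} and \cite{BPV}: a map is extended homogeneously from a skeleton, and the resulting singularities are removed by shrinking. We smooth by a discrete convolution, as in \cite{HT}, and we count the places where a mollification of the map leaves $\cN$, as is done in trace theory \cite{MV}.

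Two new tools handle $q>p$. The first is Lemma \ref{selection}, a substitute for the missing restriction theorem. It says that a grid can be chosen for many scales at once if the mesh is chosen as well. The second uses the scale invariance of the case $sp=k$. A piece of a map on a $k$-dimensional face is contracted by a factor which varies in the normal directions. Its cost is then spread over many scales, and the $\ell^{q/p}$-norm of the cost drops. The pieces are isolated by the ball construction of Jerrard \cite{J} and Sandier \cite{Sa}. Applied to the tubes of the classical dipole construction, the same spreading removes the obstruction coming from $\pi_k(\cN)$.

\smallskip
Section \ref{preliminaries} fixes the notation. Section \ref{lemmas} contains the lemmas on mollification, smoothing and the choice of a grid. The theorems are proved in Section \ref{proofs}. Two standard facts are proved in the Appendix.

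\section{Notation and preliminaries}\label{preliminaries}

The open $r$-neighbourhood of a set $E$ is $E(r)$, its Lebesgue measure is $|E|$, and $\cH^j$ is the $j$-dimensional Hausdorff measure. For a map which is not smooth, $|Dv|(x)=\limsup_{y\to x}|v(y)-v(x)|/|y-x|$. Positive constants $C$ and $c$ may change from line to line. We fix an integer $m>s$.

We also fix $\eta>0$ and a smooth compactly supported map $\Pi\colon\re^\nu\to\re^\nu$ which is the nearest point projection onto $\cN$ in $\cN(4\eta)$. Continuous maps into $\cN$ at uniform distance less than $4\eta$ are thus homotopic. Combining $\Pi$ with uniform approximation, one sees that a continuous map from a compact polyhedron to $\cN$ is homotopic to a Lipschitz map, relative to any closed set on which it is Lipschitz.

\subsection{Besov and Triebel--Lizorkin spaces}
Let $\phi$ be a Schwartz function whose Fourier transform has compact support and equals $1$ near the origin. For $t=2^{-l}$, $l\ge0$, let $w_t=w*t^{-n}\phi(\cdot/t)$, and define $w_t$ for the other $t\in(0,1]$ by linear interpolation. Put $\Delta_0w=w_1$ and $\Delta_lw=w_{2^{-l}}-w_{2^{-l+1}}$. The norm of $w$ in $A(\rn)$ is the \emph{mixed norm} of $(2^{ls}\Delta_lw)_{l\ge0}$, that is, its norm in $\ell^q(L^p)$ for $B^s_{p,q}$ and in $L^p(\ell^q)$ for $F^s_{p,q}$. The space $A(\Omega)$ consists of restrictions and has the quotient norm, and $A(\Omega;\cN)$ is the set of $u\in A(\Omega;\re^\nu)$ with values in $\cN$ almost everywhere. Note that
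\begin{equation}\label{moll}
t|\nabla w_t|+t|\partial_tw_t|\le C\|w\|_\infty,\qquad
|w_t-w|\le\sum_{j>l}|\Delta_jw|\quad\text{a.e.\ if }t\le2^{-l}.
\end{equation}

We use the following facts from \cite{Tr2} and \cite{Tr3}.
\begin{itemize}
\item[(F1)] $B^s_{p,1}\subset A\subset B^s_{p,\max\{p,q\}}$, test functions are dense in $A(\rn)$, and $w_{2^{-l}}\to w$ in $A(\rn)$. Multiplication by a test function is bounded on $A(\rn)$. So is composition with a diffeomorphism which is the identity outside a compact set, with a bound depending on finitely many derivatives of it and its inverse.
\item[(F2)] (Atoms.) For $l\ge0$, let $X_l$ be a union of dyadic cubes $Q$ of side $2^{-l}$, and let $a_Q$ be supported in $2Q$ with $|D^ia_Q|\le2^{li}$ for $0\le i\le m$. Then $\|\sum_Qa_Q\|_A$ is at most $C$ times the mixed norm of $(2^{ls}\chi_{X_l})_l$.
\item[(F3)] If $s<1$, then $\|w\|_A$ is comparable to $\|w\|_p$ plus the mixed norm of the functions $2^{l(s+n)}\int_{|y|<2^{-l}}|w(\cdot+y)-w|\,dy$, $l\ge0$.
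\end{itemize}

Let $\psi_t$ be the flow of a smooth compactly supported vector field which points strictly inwards on $\partial\Omega$. By (F1), $u\circ\psi_t\to u$ in $A(\Omega)$ as $t\downarrow0$. The map $u\circ\psi_t$ is defined in a neighbourhood of $\Ob$, and we can cut it off. Hence it suffices to approximate the restrictions to $\Omega$ of maps satisfying
\begin{equation}\label{standing}
u\in A(\rn;\re^\nu)\cap L^\infty,\qquad u\in\cN\ \text{ a.e.\ in a neighbourhood of }\overline V,
\end{equation}
where $V\supset\Ob$ is bounded and open.

\subsection{Grids}
Let $k<n$. A \emph{$\delta$-grid} consists of the hyperplanes $x_i=t_{i,j}$, where $1\le i\le n$, $j\in\z$ and $t_{i,j}\in[j\delta,(j+\frac12)\delta]$. They cut $\rn$ into closed boxes, called \emph{cells}. The union of the $j$-dimensional faces is $K^j$, and $K^{-1}=\emptyset$. If $x\in K^k$ and $r\le3\delta$, then $\cH^k(K^k\cap B(x,r))$ is comparable to $r^k$.

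Each cell has affine coordinates $\xi\in[-1,1]^n$. Let $d_j(x)$ be the $j$th smallest of $|\xi_1|,\dots,|\xi_n|$, and put
\[
d=d_{k+1},\qquad L=\{d=0\},\qquad \tau(x)=\dist(\log_2d(x),2\z)\in[0,1].
\]
The set $L$ is the dual skeleton of dimension $n-k-1$. The retraction $\pi\colon\rn\setminus L\to K^k$ replaces each $\xi_i$ by $\cl(\xi_i/d)$, where $\cl(t)=\max\{-1,\min\{t,1\}\}$. These definitions agree on common faces, and
\begin{equation}\label{grid bounds}
|Dd_j|\le C/\delta,\qquad|D\pi|\le C/d,\qquad|D\tau|\le C/(\delta d).
\end{equation}
Split each cell according to the order of the $|\xi_i|$ and substitute $\xi_i=tz_i$, $t=d$, for the $k$ smallest coordinates. This gives, for Borel functions $h\ge0$,
\begin{equation}\label{coarea}
\int_{\rn}h(\pi(x),d(x))\,dx\le C\delta^{n-k}\int_0^1\int_{K^k}h(z,t)\,t^k\,d\cH^k(z)\,dt .
\end{equation}
In particular, $|Q\cap\{d\le t\}|\le Ct^{k+1}|Q|$ for each cell $Q$.

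\begin{definition}
A map $f$ is of \emph{class $\cR$} in an open set $V$, for a given grid, if $f\colon V\setminus L\to\cN$ is smooth and $d^i|D^if|$ is bounded for $1\le i\le m$.
\end{definition}

\subsection{Netrusov--Hausdorff content}\label{content}
For $a>0$, let
\[
\cH^{a,\theta}(E)=\inf\Big\|\Big(\sum_{2^{-l}\le r_j<2^{-l+1}}r_j^{\,n-a}\Big)_l\Big\|_{\ell^\theta},
\]
where the infimum is over all coverings of $E$ by balls of radii $r_j\le2^6$. Its $\min\{1,\theta\}$th power is subadditive. Theorems 1.1 and 1.2 of \cite{HT}, with the identification of the spaces in \cite{KYZ}, give the following.

\begin{theorem}\label{HT}
Let $0<\beta<s<1$, $h\in A(\rn)$ and $\eps>0$. There are an open set $O$ and a function $h'$, $\beta$-H\"older continuous on bounded sets, such that $h'=h$ a.e.\ outside $O$, $\|h-h'\|_A<\eps$ and $\cH^{(s-\beta)p,\theta}(O)<\eps$.
\end{theorem}

\section{Lemmas}\label{lemmas}

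The first lemma shows how $\theta$ enters. It is the only place where the fine index is used to measure the bad set of a map.

\begin{lemma}\label{counting}
For $w\in A(\rn)$, let $U_l(w)=\{\sum_{j>l}|\Delta_jw|>\eta/4\}$. Then
\[
\big\|(2^{lsp}|U_l(w)|)_{l\ge0}\big\|_{\ell^\theta}\le C\|w\|_A^p .
\]
\end{lemma}

\begin{proof}
In the Besov case, $2^{lsp}|U_l(w)|\le C\big(\sum_{j>l}2^{(l-j)s}\,2^{js}\|\Delta_jw\|_p\big)^p$, and Young's inequality applies. In the Triebel--Lizorkin case, let $G=\sup_j2^{js}|\Delta_jw|$. Then $U_l(w)\subset\{G>c2^{ls}\}$, so that $\sum_l2^{lsp}|U_l(w)|\le C\|G\|_p^p$.
\end{proof}

\begin{lemma}\label{projection}
If $u$ satisfies \eqref{standing}, then $\Pi\circ u_\delta\to u$ in $A(\Omega)$ as $\delta=2^{-J}\to0$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(V)$ equal $1$ on $\Omega$, and let $h=\zeta(\Pi\circ u_\delta-u_\delta)$. By (F1), $2^{ls}\|\Delta_lu\|_p\to0$. Since $\Pi\circ u=u$ in $V$, we have $\|h\|_p\le C\|u_\delta-u\|_p=o(\delta^s)$. Moser's inequality \cite{Mo} says that $\|D^i(\Pi\circ w)\|_p\le C\|D^iw\|_p$ for $i\ge1$ and $w\in W^{i,p}\cap L^\infty$, with $C$ depending on $\|w\|_\infty$. Hence
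\[
\|h\|_{W^{m,p}}\le C+C\sum_{l\le J}2^{lm}\|\Delta_lu\|_p=o(\delta^{s-m}).
\]
As $\|\Delta_lh\|_p\le C\min\{\|h\|_p,2^{-lm}\|h\|_{W^{m,p}}\}$, we obtain
\[
\|h\|_{B^s_{p,1}}\le C\delta^{-s}\|h\|_p+C\delta^{m-s}\|h\|_{W^{m,p}}\to0,
\]
and (F1) gives the claim.
\end{proof}

\subsection{Scale functions}
A \emph{scale function} is a $1$-Lipschitz function $\sigma\colon\rn\to[0,1]$ which is positive almost everywhere. For a bounded set $E$, let $E^*=\{x:\dist(x,E)\le\sigma(x)/2\}$ and
\[
[E,\sigma]=\Big\|\big(2^{lsp}\,|E^*\cap\{\sigma\le2^{-l}\}|\big)_{l\ge0}\Big\|_{\ell^\theta}.
\]
For $0<\kappa\le1/10$, the maximal dyadic cubes with $\diam Q\le\kappa\inf_Q\sigma$ form a Whitney covering of $\{\sigma>0\}$. On $2Q$, $\kappa\sigma$ is comparable to $\diam Q$. The cubes $2Q$ have bounded overlap and carry a smooth partition of unity $(\varphi_Q)$ with $|D^i\varphi_Q|\le C(\diam Q)^{-i}$. If $2Q$ meets $E$, then $2Q\subset E^*$.

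In the next two lemmas, $\sigma\le\delta$ is a scale function, $V$ is a bounded open set, and $V'=\{x\in V:\dist(x,\partial V)>\delta\}$.

\begin{lemma}\label{smoothing}
Let $E$ be compact, and let $v\colon V\cap\{\sigma>0\}\to\cN$ satisfy $|Dv|\le\Lambda/\sigma$. Assume that, outside $E$, $v$ is smooth and $|D^iv|\le\Lambda\sigma^{-i}$ for $1\le i\le m$. Then there is a smooth map $\tilde v\colon V'\cap\{\sigma>0\}\to\cN$ such that
\[
|\tilde v-v|\le\eta,\qquad\tilde v=v\text{ outside }E^*,\qquad|D^i\tilde v|\le C(\Lambda)\sigma^{-i}\quad(1\le i\le m).
\]
\end{lemma}

\begin{proof}
Let $v_Q$ be the value of $v$ at the centre of $Q$ if $2Q$ meets $E$, and let $v_Q=v$ otherwise. The discrete convolution $w=\sum_Q\varphi_Qv_Q$ is smooth, equals $v$ outside $E^*$, and satisfies $|w-v|\le C\Lambda\kappa$. Fix $\kappa$ so that this is at most $\eta/2$. Then $|D^iw|\le C(\Lambda)\sigma^{-i}$, and $\tilde v=\Pi\circ w$ has the required properties.
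\end{proof}

\begin{lemma}\label{norm}
Let $\Omega\subset V'$. Let $h$ be smooth in $V\cap\{\sigma>0\}$, vanish outside $E$, and satisfy $|D^ih|\le\Lambda\sigma^{-i}$ for $0\le i\le m$. Then $\|h\|_{A(\Omega)}^p\le C\Lambda^p[E,\sigma]$.
\end{lemma}

\begin{proof}
Take $\kappa=1/10$ and apply (F2) to the functions $\varphi_Qh/(C\Lambda)$ for which $2Q$ meets both $\Omega$ and $E$. The sets $X_l$ are disjoint, so the $p$th power of the mixed norm is $\|(2^{lsp}|X_l|)_l\|_{\ell^\theta}$ in both scales. Finally, $X_l\subset E^*\cap\{\sigma\le C2^{-l}\}$.
\end{proof}

\subsection{Choosing a grid}
Let $G_1,G_2,\dots$ be nonnegative integrable Borel functions supported in a common bounded set. We look for a $\delta$-grid such that
\begin{equation}\label{good grid}
\Big\|\Big(\delta^{n-j}\int_{K^j}G_l\,d\cH^j\Big)_l\Big\|_{\ell^\theta}\le C\Big\|\Big(\int G_l\,dx\Big)_l\Big\|_{\ell^\theta}\quad\text{for }0\le j\le n.
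\end{equation}
If $\theta\le1$, such a grid exists for every $\delta$: choose the $t_{i,j}$ independently and uniformly, and use the concavity of $t^\theta$. If $\theta>1$, we have to limit the number of functions and let the mesh vary.

\begin{lemma}\label{selection}
Let $\theta>1$ and $C_0\ge1$. Let $T\ge2$ be an integer, and suppose that there are at most $C_0T$ functions $G_l$. Then \eqref{good grid} holds, with $C=C(n,\theta,C_0)$, for some $\delta$-grid with $\delta=2^{-J}$ and $T\le J\le2T$.
\end{lemma}

\begin{proof}
Let $G=\sum_lG_l$ and $M=\int G\,dx$, and let $\mu_i$ be the image of $G\,dx$ under the coordinate $x_i$. We may assume that $M>0$.

We first choose the mesh. Let $H_{i,J}$ be the union of the dyadic intervals $I$ of length $2^{-J}$ with $\mu_i(I)>M/T^2$. These sets decrease with $J$, and $|H_{i,J}|\le T^22^{-J}$. Let $b=\lceil2\log_2T\rceil+2$. A point belongs to $H_{i,J}\setminus H_{i,J+b}$ for at most $b$ values of $J$. Hence there is $J\in[T,2T]$ with
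\[
\sum_i\mu_i(H_{i,J}\setminus H_{i,J+b})\le nbM/T.
\]
Let $\delta=2^{-J}$ and $W_{i,j}=[j\delta,(j+\frac12)\delta)\setminus H_{i,J+b}$. Then $|W_{i,j}|\ge\delta/4$. Each $W_{i,j}$ either has $\mu_i$-measure at most $M/T^2$ or lies in $H_{i,J}\setminus H_{i,J+b}$. Therefore
\begin{equation}\label{diffuse}
\Big(\sum_{i,j}\mu_i(W_{i,j})^2\Big)^{1/2}\le CbM/T.
\end{equation}

Let $\lambda_{i,j}$ be $\delta$ times the uniform probability measure on $W_{i,j}$, and let
\[
\lambda=\bigotimes_{i=1}^n\Big(dx_i+\sum_j\lambda_{i,j}\Big).
\]
For $i=1,\dots,n$ in turn, we replace each $\lambda_{i,j}$ by a mass $\delta$ at a point $t_{i,j}\in W_{i,j}$. At the end, $\lambda=\sum_j\delta^{n-j}\cH^j|_{K^j}$. During the process we follow the numbers $s_l=\int G_l\,d\lambda$ and $y_{i,j}$, where $y_{i,j}$ is the integral of $G$ with respect to the current $\lambda$ with its $i$th factor replaced by $\lambda_{i,j}$. Initially, $s_l\le5^n\int G_l\,dx$ and $y_{i,j}\le5^n\mu_i(W_{i,j})$.

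At stage $i$, let $\Xi$ be the vector of all $s_l$ and all $y_{i',j'}$ with $i'>i$. It is linear in the $i$th factor of $\lambda$, so $\Xi=\Xi'+\sum_j\Xi_j$, where $\Xi'$ comes from $dx_i$ and $\Xi_j$ from $\lambda_{i,j}$. Choose the points $t_{i,j}\in W_{i,j}$ independently and uniformly. This replaces the $\Xi_j$ by independent random vectors $X_j$ with nonnegative entries, $\mathbb EX_j=\Xi_j$ and $\mathbb E\|X_j\|_{\ell^1}\le ny_{i,j}$.

Condition each $t_{i,j}$ on the event $\|X_j\|_{\ell^1}\le2ny_{i,j}$, whose probability is at least $1/2$. The $X_j$ remain independent, their means are at most $2\Xi_j$ entrywise, and
\[
\mathbb E\Big\|\sum_j(X_j-\mathbb EX_j)\Big\|_{\ell^2}^2\le4n^2\sum_jy_{i,j}^2 .
\]
For some choice of the points, the new vector is thus at most $2\Xi+e$ entrywise, where $\|e\|_{\ell^2}\le2n\|(y_{i,j})_j\|_{\ell^2}$.

By \eqref{diffuse}, after $n$ stages we have $s_l\le C\int G_l\,dx+e_l$ with $\|(e_l)\|_{\ell^2}\le CbM/T$. By H\"older's inequality,
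\[
M\le CT^{1-1/\theta}\Big\|\Big(\int G_l\,dx\Big)_l\Big\|_{\ell^\theta},\qquad
\|(e_l)\|_{\ell^\theta}\le C\max\{1,T^{1/\theta-1/2}\}\|(e_l)\|_{\ell^2}.
\]
The claim follows because $bT^{-1}\max\{T^{1-1/\theta},T^{1/2}\}$ is bounded.
\end{proof}

\section{Proofs of Theorems \ref{main 1}, \ref{main 2} and \ref{main 3}}\label{proofs}

\subsection{Approximation by maps of class $\cR$}
This part needs no topological assumption.

\begin{theorem}\label{class R}
Let $sp<n$, let $u$ satisfy \eqref{standing}, and let $\Ob\subset V_0\Subset V$ with $V_0$ open. For each $\eps>0$ there are $\delta<\eps$, a $\delta$-grid and a map $f$ of class $\cR$ in $V_0$ with $\|u-f\|_{A(\Omega)}<\eps$.
\end{theorem}

\begin{proof}
Let $T$ be a large integer. The constants in this proof may depend on $u$, but not on $T$. Define the bad sets
\[
Z_l=\big\{x\in\overline V:\dist(u_t(x),\cN)>\eta\text{ for some }t\in[2^{-l-1},2^{-l}]\big\}.
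\]
By \eqref{moll}, there is $0<c_0\le1/20$ such that, for large $l$,
\begin{equation}\label{Z in U}
Z_l^+:=Z_l(c_02^{-l})\subset U_l(u)\quad\text{up to a null set}.
\end{equation}
Put
\[
G_l=\sum_{j\ge l-2}2^{l-j}2^{jsp}\chi_{Z_j^+},\qquad\eps_T=\Big\|\Big(\int G_l\,dx\Big)_{l\ge T}\Big\|_{\ell^\theta}.
\]
By Lemma \ref{counting}, $\eps_T\to0$ as $T\to\infty$. For a $\delta$-grid with $\delta=2^{-J}$, $J\ge T$, let
\[
S_l=\delta^{n-k}\int_{K^k}G_l\,d\cH^k .
\]

\smallskip
\noindent{\sc Step 1:} A map on the skeleton.

We look for a Lipschitz function $\rho$ such that $u_{\rho(z)}(z)$ is close to $\cN$ on $K^k\cap\overline V$. Start from $\rho_0\equiv\delta$. If there is $x_j\in K^k\cap\overline V$ with
\[
\dist(u_{t_j}(x_j),\cN)>\eta,\quad\text{where }t_j=\rho_{j-1}(x_j),
\]
then set $\rho_j(x)=\min\{\rho_{j-1}(x),\,t_j/2+|x-x_j|\}$. Otherwise stop. Each $\rho_j$ is $1$-Lipschitz, and hence $0\le\rho_{j-1}-\rho_j\le t_j/2$ everywhere.

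Say that step $j$ has level $l$ if $2^{-l-1}<t_j\le2^{-l}$. Then $x_j\in Z_l$. If two steps $j<j'$ have level $l$ and $t_{j'}\ge t_j/\sqrt2$, then $|x_j-x_{j'}|\ge t_{j'}-t_j/2\ge2^{-l}/10$. So the balls $B(x_j,c_02^{-l})\subset Z_l^+$ of the steps of level $l$ overlap at most twice. In particular, each level has finitely many steps.

\smallskip
\noindent{\bf Claim 1:} There is $c_1>0$ such that, if $l>J$ and $\rho_j(x)\le\frac32\,2^{-l}$ for some $j$, then
\[
\int_{K^k\cap B(x,3\cdot2^{-l})}G_l\,d\cH^k\ge c_12^{l(sp-k)}.
\]

\begin{proof}
Let $\lambda=2^{-l}$. The numbers $(2-\rho_i(x)/\lambda)_+$ increase from $0$ at $i=0$ to at least $1/2$ at $i=j$. Step $i$ adds at most $t_i/(2\lambda)$, and it adds nothing unless $t_i<4\lambda$ and $|x-x_i|<2\lambda$. Counting the steps of each level $l'$ by their balls, we obtain
\[
\frac12\le C\sum_{l'\ge l-2}2^{l-l'}2^{l'k}\,\cH^k\big(K^k\cap Z_{l'}^+\cap B(x,3\lambda)\big).
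\]
Since $sp\ge k$, we have $2^{l'k}\le C2^{l'sp}2^{-l(sp-k)}$, and the claim follows.
\end{proof}

We will choose the grid so that
\begin{equation}\label{stop}
S_{l^*}<c_1\delta^{n-k}2^{l^*(sp-k)}\quad\text{for some }l^*>J.
\end{equation}
Then $\rho_j>2^{-l^*}$ for all $j$ by Claim 1, and the process stops at a function $\rho$. The map
\[
g(z)=\Pi(u_{\rho(z)}(z)),\qquad z\in K^k,
\]
takes $K^k\cap\overline V$ into $\cN$, and $|Dg|\le C_1/\rho$ by \eqref{moll}. Integrating Claim 1 over $K^k$ gives
\begin{equation}\label{sublevel}
2^{lsp}\delta^{n-k}\,\cH^k\big(K^k\cap\{\rho\le\tfrac32\,2^{-l}\}\big)\le CS_l,\qquad l>J.
\end{equation}
Let $P$ be the union of $Z_J$ and the points $x_j$. Then $\rho=\delta$ outside $P(\delta)$. Since $\rho\le\frac34\delta$ on $B(x_j,\delta/4)$, \eqref{sublevel} bounds the number of $\delta$-separated points $x_j$, and
\begin{equation}\label{P}
\delta^{-sp}|P(10n\delta)|\le C\int G_J\,dx+CS_{J+1}.
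\end{equation}

\smallskip
\noindent{\sc Step 2:} The choice of the grid.

\smallskip
\noindent{\bf Claim 2:} There is a grid with $T\le J\le2T$ for which \eqref{stop} holds and $S_{J+1}\le C\eps_T$, and there are maps $g_\tau$ and functions $\rho_\tau\le\delta$ on $K^k$, Lipschitz jointly in $z$ and $\tau\in[0,1]$, such that $\inf_{z,\tau}\rho_\tau(z)>0$ and
\begin{enumerate}
\item[(i)] $|Dg_\tau|+\delta^{-1}|\partial_\tau g_\tau|\le C/\rho_\tau$ and $|D\rho_\tau|+\delta^{-1}|\partial_\tau\rho_\tau|\le C$,
\item[(ii)] $g_\tau(\Gamma)\subset g(\Gamma)$ for each $k$-face $\Gamma$, and $(g_\tau,\rho_\tau)=(g,\rho)$ on $\Gamma$ if $\rho=\delta$ on $\Gamma$,
\item[(iii)] $\|(R_l)_{l>J}\|_{\ell^\theta}\le C\eps_T$, where
\[
R_l=2^{lsp}\delta^{n-k}\int_0^1\cH^k(\{\rho_\tau\le2^{-l}\})\,d\tau .
\]
\end{enumerate}

\begin{proof}
In the first two cases we take $g_\tau=g$ and $\rho_\tau=\rho$. Then (i) and (ii) are clear, and $R_l\le CS_l$ by \eqref{sublevel}.

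\smallskip
\noindent{\sc Case 1:} $\theta\le1$. Take $J=T$ and a grid satisfying \eqref{good grid} for all $G_l$, $l\ge T$. This gives (iii), and \eqref{stop} holds because $S_l\to0$.

\smallskip
\noindent{\sc Case 2:} $\theta>1$ and $sp>k$. Apply Lemma \ref{selection} to $G_l$, $T\le l\le l^*$, where $l^*=\lceil3nT/(sp-k)\rceil$. For large $T$, \eqref{stop} holds since $\delta^{n-k}\ge2^{-2nT}$. Then $R_l=0$ for $l\ge l^*$, and (iii) follows.

\smallskip
\noindent{\sc Case 3:} $\theta>1$ and $sp=k$. Now $l^*$ may be exponentially large in $T$, so we group the levels into the blocks $I_i=\{l:2^i\le l<2^{i+1}\}$. Let $i_0$ be the least integer with $2^{i_0}\ge32nT$. Let $i_1=\lceil3n\theta T\rceil$ and $l_1=2^{i_0-1}$. With $e_1,\dots,e_n$ the standard basis, apply Lemma \ref{selection} to the functions
\begin{gather*}
G_l\quad(T\le l<2^{i_0}),\qquad2^{i(1/\theta-1)}\sum_{l\in I_i}G_l\quad(i_0-1\le i\le i_1),\\
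\widetilde G(x)=2^{l_1}\sum_{i=1}^n\int_{|t|\le3\cdot2^{-l_1}}G_{l_1}(x+te_i)\,dt .
\end{gather*}
There are at most $CT$ of them. By H\"older's inequality, the $\ell^\theta$-norm of their integrals is at most $C\eps_T$. Writing $M_i=\sum_{l\in I_i}S_l$, we obtain
\begin{equation}\label{blocks}
\sum_{T\le l<2^{i_0}}S_l^\theta+\sum_{i=i_0-1}^{i_1}2^{i(1-\theta)}M_i^\theta\le C\eps_T^\theta,\qquad
\delta^{n-k+1}\int_{K^{k-1}}\widetilde G\,d\cH^{k-1}\le C\eps_T .
\end{equation}
Some $l^*\in I_{i_1}$ has $S_{l^*}\le2^{-i_1}M_{i_1}\le C2^{-3nT}$, so \eqref{stop} holds for large $T$. Moreover, the integral of $G_{l_1}$ over the part of $K^k$ within distance $3\cdot2^{-l_1}$ of $K^{k-1}$ is at most
\[
2^{-l_1}\int_{K^{k-1}}\widetilde G\,d\cH^{k-1}\le C2^{-16nT+2nT}<c_1 .
\]
Put $\lambda_i=2^{-2^i}$ and $Y_i=K^k\cap\{\rho\le\lambda_i\}$. By Claim 1 and \eqref{sublevel},
\begin{equation}\label{Y}
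Y_{i_0-1}\cap K^{k-1}=\emptyset,\qquad Y_{i_1+1}=\emptyset,\qquad
\delta^{n-k}\int_{Y_i\setminus Y_{i+1}}\rho^{-k}\,d\cH^k\le CM_i .
\end{equation}

\smallskip
\noindent{\bf Nested balls.} Let $i_0\le i\le i_1$. In the plane of each $k$-face $\Gamma$, take the closed balls of radius $2\lambda_i$ centred at a maximal $\lambda_i$-separated subset of $Y_i\cap\Gamma$. By \eqref{sublevel} and \eqref{blocks}, their number is at most $C\delta^{k-n}S_{2^i}\le C2^{2nT+i}$. For large $T$, the sum of their radii is therefore at most $\lambda_i^{7/8}$.

Let these balls grow as in Lemma \ref{ball growth} until time $\frac18\,2^i\ln2$. Every ball that occurs meets $Y_i$ and has radius $r\in[2\lambda_i,\lambda_i^{3/4}]$. On such a ball,
\begin{equation}\label{rho on B}
\rho\le3r\le\lambda_{i-1}.
\end{equation}
By \eqref{Y}, the ball lies in the interior of $\Gamma$, and hence in $Y_{i-1}$. Apply \eqref{growth} with $h=\rho^{-k}$, and choose in each face a time at which the integrand is at most its mean. We obtain a finite family $\cB_i$ of disjoint closed balls in $Y_{i-1}$, whose interiors cover $Y_i$, such that
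\begin{equation}\label{spheres}
\delta^{n-k}\sum_{B\in\cB_i}r_B\int_{\partial B}\rho^{-k}\,d\cH^{k-1}\le C2^{-i}M_{i-1}.
\end{equation}
Each ball of $\cB_{i+1}$ lies in $Y_i$, and thus in the interior of a ball of $\cB_i$. We let $\cB_{i_1+1}$ be empty.

\smallskip
\noindent{\bf Contracting the balls.} Let $(g^{i_1+1},\rho^{i_1+1})=(g,\rho)$. For $i=i_1,\dots,i_0$, let $(g^i,\rho^i)=(g,\rho)$ outside the balls of $\cB_i$. On a ball $B\in\cB_i$ with centre $o$ and radius $r$, put
\[
a(z)=\max\Big\{\frac{|z-o|}r,\,2^{-\tau2^i}\Big\},\qquad z'=o+\frac{z-o}{a(z)},
\]
and
\[
g^i(z)=g^{i+1}(z'),\qquad\rho^i(z)=a(z)\rho^{i+1}(z').
\]
Thus the \emph{core} $|z-o|\le2^{-\tau2^i}r$ carries a contracted copy of $B$, and the remaining \emph{annulus} carries the radial extension of $g|_{\partial B}$. We set $(g_\tau,\rho_\tau)=(g^{i_0},\rho^{i_0})$. Property (ii) is clear.

Let $\omega_i=2\sum_{j\ge i}2^j\lambda_j^{3/4}$. We check by downward induction that
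\[
|Dg^i|\le\frac{C_1}{\rho^i},\qquad|D\rho^i|\le4,\qquad|\partial_\tau g^i|\le\frac{C_1\omega_i}{\rho^i},\qquad|\partial_\tau\rho^i|\le4\omega_i .
\]
In the annulus nothing depends on $\tau$, and the first two bounds follow from $|Dz'|\le1/a$ and \eqref{rho on B}. In the core, the first two bounds are preserved by the dilation. There $|\partial_\tau z'|\le2^ir$, $|\partial_\tau a|\le2^i$ and $\rho^i(z)\le\rho^{i+1}(z')\le3r$, which gives the other two. Since $\omega_{i_0}\le\delta$ for large $T$, (i) holds.

\smallskip
\noindent{\bf Proof of (iii).} Let $e_l(\tau)$ be the integral of $\delta^{n-k}\rho_\tau^{-k}$ over $\{2^{-l-1}<\rho_\tau\le2^{-l}\}$. Then $R_l\le\sum_{j\ge l}2^{(l-j)k}\int_0^1e_j\,d\tau$ with $k\ge1$, so it suffices to estimate the integrals of $e_l$. The measure $\rho^{-k}d\cH^k$ does not change when a set and the function $\rho$ are contracted by the same factor. Let $D_i=2^{i_0}+\dots+2^i$, so that $2^i\le D_i<2^{i+1}$. The skeleton consists of pieces of three kinds.

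Outside the balls of $\cB_{i_0}$, we have $\rho_\tau=\rho>\lambda_{i_0}$. This part contributes at most $CS_l$ to $e_l$, and only when $l<2^{i_0}$.

Next, there are copies of the sets $B\setminus\bigcup\cB_{i+1}\subset Y_{i-1}\setminus Y_{i+1}$, $B\in\cB_i$, contracted by $2^{-\tau D_i}$. A given point contributes to $e_l(\tau)$ only for $\tau$ in an interval of length $1/D_i$. By \eqref{Y}, these pieces contribute at most $C2^{-i}(M_{i-1}+M_i)$ to $\int_0^1e_l\,d\tau$.

Finally, there are contracted copies of the annuli of $\cB_i$. In the coordinates $z=o+e^{-t}(y-o)$, $y\in\partial B$, the measure $(\rho^i)^{-k}d\cH^k$ equals $r\rho(y)^{-k}\,dt\,d\cH^{k-1}(y)$. For each $y$, a given $l$ corresponds to a $t$-interval of length at most $\ln2$. By \eqref{spheres}, these pieces contribute at most $C2^{-i}M_{i-1}$ to $e_l$.

The pieces of the last two kinds contribute only when $2^{i-1}\le l<2^{i+2}$. These ranges have bounded overlap, and \eqref{blocks} gives
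\[
\sum_{l>J}\Big(\int_0^1e_l\,d\tau\Big)^\theta\le C\sum_{J<l<2^{i_0}}S_l^\theta+C\sum_{i=i_0-1}^{i_1}2^i(2^{-i}M_i)^\theta\le C\eps_T^\theta .
\]
This proves Claim 2.
\end{proof}

\noindent{\sc Step 3:} Extension to the cells.

Let $0\le\chi\le1$ be a $C/\delta$-Lipschitz function which is $1$ on $P(5n\delta)$ and $0$ outside $E=\overline{P(6n\delta)}$. For $x\notin L$, define
\[
v(x)=
\begin{cases}
g_{\tau(x)}(\pi(x)),&x\in P(5n\delta),\\
\Pi\big(u_\delta\big(x+\chi(x)(\pi(x)-x)\big)\big),&x\notin P(4n\delta).
\end{cases}
\]
If $x\notin P(4n\delta)$, then the cell of $x$ does not meet $P(\delta)$. So the two definitions agree by (ii), and $v$ takes its values in $\cN$ on all cells contained in $V$. Let
\[
\sigma(x)=c\,d(x)\,\rho_{\tau(x)}(\pi(x)),\qquad\sigma=0\text{ on }L.
\]
By (i) and \eqref{grid bounds}, $\sigma\le\delta$ is a scale function if $c$ is small, and $|Dv|\le C/\sigma$. Outside $E$, we have $v=\Pi\circ u_\delta$, and $|D^i(\Pi\circ u_\delta)|\le C\delta^{-i}$ everywhere.

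Let $f=\tilde v$ be given by Lemma \ref{smoothing}. Since $\inf\rho_\tau>0$, $f$ is of class $\cR$ in $V_0$ when $T$ is large. By Lemma \ref{norm},
\[
\|f-\Pi\circ u_\delta\|_{A(\Omega)}^p\le C[E^*,\sigma]\le C\|(b_l)_{l\in\z}\|_{\ell^\theta},
\]
where $b_l=2^{lsp}|E^{**}\cap\{\sigma\le c2^{-l}\}|$.

The cells meeting $E^{**}$ lie in $P(10n\delta)$. By \eqref{P}, their total measure is at most $C\delta^{sp}\eps_T$. Hence $b_l\le C2^{(l-J)sp}\eps_T$ for $l\le J$. Let $l>J$ and $\alpha=k+1-sp>0$. The part of the set where $d\le2^{J+1-l}$ contributes at most $C2^{-(l-J)\alpha}\eps_T$ to $b_l$. In the rest, $2^{-j-1}<d\le2^{-j}$ for some $0\le j\le l-J-2$, and then $\rho_\tau\circ\pi\le2^{j+1-l}$. On this range of $d$, $\tau$ is an affine function of $\log_2d$ onto $[0,1]$. Therefore \eqref{coarea} gives
\[
b_l\le C2^{-(l-J)\alpha}\eps_T+C\sum_{j=0}^{l-J-2}2^{-j\alpha}R_{l-j-1}.
\]
By (iii), $\|(b_l)\|_{\ell^\theta}\le C\eps_T$. Letting $T\to\infty$ and using Lemma \ref{projection} completes the proof.
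\end{proof}

\subsection{Removing the singularities}

\begin{proposition}\label{removal}
Let $sp<n$. Let $K\supset\Omega(3\delta)$ be a finite union of cells of a $\delta$-grid, $\delta\le1$, and let $f$ be of class $\cR$ in $K(10n\delta)$. Assume that
\begin{enumerate}
\item $f|_{K\cap K^k}$ extends to a continuous map $K\to\cN$, or
\item $sp=k$, $\theta>1$, and $f|_{K\cap K^{k-1}}$ extends to a continuous map $K\to\cN$.
\end{enumerate}
Then $f$ is a limit in $A(\Omega)$ of maps in $C^\infty(\Ob;\cN)$.
\end{proposition}

\begin{proof}
Here the constants may depend on $f$ and the grid. Let $w_0$ be the given extension and $\alpha=k+1-sp$. For $0\le\eps'<\eps<1/8$, let $\mu=\min\{\eps,\max\{d,\eps'\}\}$. Let $\Psi$ be the map which replaces each coordinate $\xi_i$ with $|\xi_i|\le\eps$ by $\eps\cl(\xi_i/\mu)$ and keeps the others. It preserves the cells, is the identity on $\{d\ge\eps\}$, maps $\{\eps'\le d\le\eps\}\setminus L$ into $\{d=\eps\}$, and satisfies $|D\Psi|\le C\eps/\mu$.

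\smallskip
\noindent{\sc Case 1:} Assume (1). This case uses $f$ only near $K$. The polyhedron $K\cap\{d\ge\eps\}$ deformation retracts onto $K\cap K^k$ along the segments from $x$ to $\pi(x)$. So $f$ and $w_0$ are homotopic on it, and by homotopy extension there is a Lipschitz map $w\colon K\to\cN$ equal to $f$ on $K\cap\{d\ge\eps\}$.

Let $\eps'>0$ and $v=w\circ\Psi$. Then $v=f$ where $d\ge\eps$. Moreover, $|Dv|\le C/d$ where $d>\eps'$, and $|Dv|\le\Lambda/\eps'$ where $d\le\eps'$. Here $\Lambda\ge1$ may depend on $\eps$ but not on $\eps'$, and $C$ depends on neither. Apply Lemma \ref{smoothing} with $E=K\cap\{d\le\eps\}$ and
\[
\sigma=c\big((d-\eps')_++\eps'/\Lambda\big)>0 .
\]
We obtain $\tilde v\in C^\infty(\Ob;\cN)$ equal to $f$ where $d>2\eps$. The scale function $\min\{\sigma,cd\}$ is at least $cd/2$ where $d\ge2\eps'$, and at least $cd/(2\Lambda)$ elsewhere. As $|K\cap\{d\le t\}|\le Ct^{k+1}$, Lemma \ref{norm} with this scale function gives
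\[
\|\tilde v-f\|_{A(\Omega)}^p\le C\eps^\alpha+C(\Lambda)(\eps')^\alpha .
\]
Choose first $\eps$ and then $\eps'$ small.

\smallskip
\noindent{\sc Case 2:} Assume (2). We approximate $f$ by maps satisfying (1).

We first make $f$ simpler near $L$. Let $\eps'=0$ and $f_1=f\circ\Psi$, and let $\tilde f$ be the smoothing of $f_1$ with $\sigma=cd$. As in Case 1, $\tilde f$ is of class $\cR$, equals $f$ near $K^k$, and $\|\tilde f-f\|^p_{A(\Omega)}\le C\eps^\alpha$. We fix a small $\eps$, and from now on the constants may depend on it.

Let $\Gamma$ be a $k$-face with centre $o_\Gamma$. Near $\Gamma$, write points as $(z,y)$. Here $z$ consists of the $k$ coordinates $\xi_i$ tangential to $\Gamma$, and $|z|$ is its maximum norm. The other coordinates $y$ range over the open dual cell $\Gamma'$, the box whose vertices are the centres of the cells containing $\Gamma$. Let $o_\Gamma=(0,y_\Gamma)$. The set $\{d_k<d\}$ is the disjoint union of the sets $\{|z|<d(0,y)\}$ over all $k$-faces. On each of these, $d_k=|z|$, and $d$ depends only on $y$.

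On $\{0\}\times\Gamma'$, the map $\Psi$ just truncates the coordinates to a smaller box. So $f_1(0,\cdot)$ is Lipschitz on $\Gamma'$. Contract $\Gamma'$ linearly to $y_\Gamma$, and then use the homotopy $\Pi((1-t)f_1+t\tilde f)$. For each $\Gamma\subset K$, this gives a map $H\colon[0,1]\times\Gamma'\to\cN$ with
\begin{gather*}
H(0,y)=H(t,y_\Gamma)=f(o_\Gamma),\qquad H(1,y)=\tilde f(0,y),\\
|\partial_tH|\le C,\qquad|D_yH|\le C/d.
\end{gather*}

The maps $f|_\Gamma$ and $w_0|_\Gamma$ agree on $\partial\Gamma$, so they differ by an element of $\pi_k(\cN,f(o_\Gamma))$. Thus there is a Lipschitz map $b_\Gamma\colon[-1,1]^k\to\cN$, equal to $f(o_\Gamma)$ on the boundary, such that inserting $b_\Gamma$ at $o_\Gamma$ makes $f|_\Gamma$ homotopic to $w_0|_\Gamma$ relative to $\partial\Gamma$. We insert it along a tube of varying radius. For $\Lambda\ge3$, let
\[
\zeta=2^{-\Lambda(1+\tau)}d .
\]
By \eqref{grid bounds}, $|D\zeta|\le C$ independently of $\Lambda$. For each $\Gamma\subset K$, define
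\[
v(z,y)=
\begin{cases}
b_\Gamma(z/\zeta),&|z|\le\zeta,\\
H(|z|/\zeta-1,\,y),&\zeta\le|z|\le2\zeta,\\
\tilde f\big((|z|/\zeta-2)z,\,y\big),&2\zeta\le|z|\le3\zeta,
\end{cases}
\]
and let $v=\tilde f$ outside the closure $E$ of these tubes. On $K\cap K^k$, $v$ is homotopic to $w_0$.

For a small $c$, $\sigma=c\max\{d_k,\zeta\}\le cd$ is a scale function, $|Dv|\le C/\sigma$, and $E^{**}\subset\{d_k\le6\zeta\}$. These constants do not depend on $\Lambda$. The smoothing $\tilde v$ is of class $\cR$, since $\sigma\ge c4^{-\Lambda}d$. It satisfies (1), since $|\tilde v-v|\le\eta$.

It remains to estimate $[E^*,\sigma]$. Let $\gamma_j$ be the $(n-k)$-dimensional measure of $\{y\in\Gamma':2^{-j-1}<\zeta\le2^{-j}\}$, summed over the faces $\Gamma\subset K(10n\delta)$. Clearly $\sum_j\gamma_j\le C$. The distribution of $d$ on $\Gamma'$ has a bounded density. Where $2^{-i-1}\le d\le2^{-i}$, $\log_2\zeta$ is an affine function of $\log_2d$ with slope $1\pm\Lambda$. Hence $\gamma_j\le C\sum_{i\ge0}2^{-i}/\Lambda\le C/\Lambda$. Since $sp=k$,
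\[
2^{lsp}|E^{**}\cap\{\sigma\le2^{-l}\}|\le C\sum_{j\ge l-C}2^{(l-j)k}\gamma_j .
\]
Lemma \ref{norm} now gives
\[
\|\tilde v-\tilde f\|_{A(\Omega)}^p\le C\|(\gamma_j)\|_{\ell^\theta}\le C\Lambda^{1/\theta-1},
\]
which tends to $0$ as $\Lambda\to\infty$. Case 1, applied to $\tilde v$, completes the proof.
\end{proof}

\subsection{The density theorems}

\begin{proof}[Proof of Theorems \ref{main 1} and \ref{main 2}]
\noindent{\bf Sufficiency.} Let $u$ satisfy \eqref{standing}. Assume first that $sp\ge n$. The inclusion \eqref{Z in U} is still valid. If $Z_l\ne\emptyset$, then $2^{lsp}|U_l(u)|\ge c$, so $Z_l=\emptyset$ for large $l$ by Lemma \ref{counting}. Then $\Pi\circ u_{2^{-l}}\in C^\infty(\Ob;\cN)$, and Lemma \ref{projection} applies.

Let $sp<n$ and assume $(E_k)$. Choose $a>0$ so that $\Omega(4a)\Subset V$ and $Y=\overline{\Omega(2a)}$ is diffeomorphic to $\Ob$. By Theorem \ref{class R}, it suffices to approximate a map $f$ of class $\cR$ in $\Omega(4a)$, for a grid with $\delta$ much smaller than $a$.

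Let $K$ and $K'$ be the unions of the cells meeting $\overline{\Omega(a)}$ and $Y$, respectively. Then $K\subset Y\subset K'\subset\Omega(3a)$. Apply Lemma \ref{topology} to cellular approximations of the inclusions $K\to Y\to K'$. By $(E_k)$, we find a continuous extension $w_0\colon K\to\cN$ of $f|_{K\cap K^{k-1}}$; if $k=0$, we take a constant. In the exceptional case, Proposition \ref{removal}(2) applies. If $\pi_k(\cN)$ is trivial, then $f$ and $w_0$ are homotopic on $K\cap K^k$. By homotopy extension, Proposition \ref{removal}(1) applies.

\smallskip
\noindent{\bf Necessity.} Assume that smooth maps are dense. We may suppose that $1\le k<n$. Let $\kappa=k-1$ in the exceptional case and $\kappa=k$ otherwise. Take a small $a>0$ and a grid with $\delta$ much smaller than $a$. Let $K$ be the union of the cells meeting $\Omega(a)$, and let $K_0$ be the union of the cells contained in $\Omega$.

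\smallskip
\noindent{\bf Claim:} For every continuous $g\colon K\cap K^k\to\cN$, the restriction of $g$ to $X=K_0\cap K^\kappa$ extends continuously to $K_0$.

\begin{proof}
We may assume that $g$ is Lipschitz. Let $u$ be the smoothing of $g\circ\pi$ given by Lemma \ref{smoothing} with $E=K$ and $\sigma=cd$. On $X$, it is homotopic to $g$. Since $sp<k+1$, Lemma \ref{norm} shows that $u\in A(\Omega;\cN)$. Let $v_i\in C^\infty(\Ob;\cN)$ converge to $u$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $K_0$, and put $w=\zeta u$ and $w^i=\zeta v_i$. Then $w^i\to w$ in $A(\rn)$.

Choose $r>0$ so that $\zeta=1$ and $u$ is continuous in $X(3r)$. Choose $l_0$ with $2^{-l_0}<r$ and $|w_t-w|\le\eta/4$ in $X(2r)$ for $t\le2^{-l_0}$. For $l\ge l_0$, let $Z_l^i$ be the set of $x\in X(r)$ with $\dist(w^i_t(x),\cN)>\eta$ for some $t\in[2^{-l-1},2^{-l}]$. By \eqref{moll}, $Z_l^i(c2^{-l})\subset U_l(w^i-w)$ up to a null set, with $c$ independent of $i$. So $Z_l^i$ is covered by $C2^{ln}|U_l(w^i-w)|$ balls of radius $2^{-l}$.

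The set of $y\in\rn$ for which $X+y$ meets a given ball of radius $2^{-l}$ has measure at most $C2^{-l(n-\kappa)}$. Hence the set of $y$ for which $X+y$ meets some $Z_l^i$ has measure at most
\[
C\sum_{l\ge l_0}2^{l\kappa}|U_l(w^i-w)|\le C\|w^i-w\|_A^p .
\]
Here we used Lemma \ref{counting} and the fact that either $\kappa<sp$, or $\kappa=sp$ and $\theta\le1$.

For large $i$ there is thus $y$ with $|y|<r$ and $K_0+y\subset\Omega$ such that $X+y$ misses every $Z_l^i$. Then $\Pi\circ w^i_t$, $0\le t\le2^{-l_0}$, is a homotopy of maps $X+y\to\cN$ starting at $v_i$. For large $i$, its end is within $\eta$ of $u$, because $w^i_t\to w_t$ uniformly for fixed $t$. So $v_i(\cdot+y)$ is homotopic on $X$ to $u(\cdot+y)$, and hence to $g$. The claim follows by homotopy extension.
\end{proof}

Let $f$ be a continuous map from the $k$-skeleton of $\Ob$ to $\cN$. Let $\alpha\colon K\to\Ob$ be a cellular approximation of the nearest point retraction. For a fixed small $t>0$, we have $\psi_t(\Ob)\subset K_0$ if $\delta$ is small. Let $\beta\colon\Ob\to K_0$ be a cellular approximation of $\psi_t$. Then $\alpha\circ\beta$ is homotopic to the identity. The Claim for $g=f\circ\alpha$ and Lemma \ref{topology} give $(E_k)$.

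Finally, let $\kappa=k$. Take a $(k+1)$-face in $K_0$. Let $g$ represent a given element of $\pi_k(\cN)$ on one of its $k$-faces and be constant on the rest of $K\cap K^k$. By the Claim, this element is trivial.
\end{proof}

\subsection{H\"older approximation}

\begin{proof}[Proof of Theorem \ref{main 3}]
A continuous map in $A(\Omega;\cN)$ is a limit of smooth maps. Indeed, after the reduction to \eqref{standing}, $u_\delta\to u$ uniformly near $\Ob$, and Lemma \ref{projection} applies. So (2) and (3) imply density.

Conversely, assume density. Let $U\in A(\rn;\re^\nu)$ extend $u$. Choose $w\in C^\infty(\Ob;\cN)$ and an extension $h\in A(\rn;\re^\nu)$ of $u-w$ with $\|h\|_A<\eps_1$, where $\eps_1$ is small. Theorem \ref{HT}, applied to the components of $h$, gives a map $h'$, $\beta$-H\"older continuous on bounded sets, and an open set $O_1$ such that $h'=h$ a.e.\ outside $O_1$, $\|h'\|_A\le C\eps_1$ and $\cH^{(s-\beta)p,\theta}(O_1)\le C\eps_1$.

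Let $O_2=\{|h'|>\eta\}$. Since $h'=\sum_l\Delta_lh'$ pointwise, $O_2$ is covered by the sets $\{|\Delta_lh'|>c2^{-l\beta/2}\}$. The Plancherel--P\'olya inequality says that $\sum_Q\sup_Q|\Delta_lh'|^p\le C2^{ln}\|\Delta_lh'\|_p^p$, where $Q$ runs over the dyadic cubes of side $2^{-l}$. So the $l$th set is covered by $C2^{l(n-sp+\beta p/2)}\eps_1^p$ balls of radius $2^{-l}$, and $\cH^{(s-\beta)p,\theta}(O_2)\le C\eps_1^p$.

Let $h''$ be the composition of $h'$ with the nearest point projection onto the closed ball $\overline B(0,\eta)$. Put $v=\Pi(w+h'')$ and $O=O_1\cup O_2$. Then $v$ takes its values in $\cN$, and (1), (2) and (4) hold for small $\eps_1$.

By (F3), $e=h''-h$ satisfies $\|e\|_A\le C\eps_1$. In $\Omega$, $v-u$ equals $W=\Pi(U+e)-\Pi(U)$. We have $|W|\le C|e|$ and
\[
|W(x+y)-W(x)|\le C|e(x+y)-e(x)|+C\min\{1,|e(x)|\}\,|U(x+y)-U(x)| .
\]
By (F3) and dominated convergence along subsequences on which $e\to0$ almost everywhere, $\|W\|_A\to0$ as $\eps_1\to0$. This gives (3).
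\end{proof}

\section{Appendix}

The first lemma is the ball construction of \cite{J} and \cite{Sa}.

\begin{lemma}\label{ball growth}
Take finitely many closed balls in $\re^k$ whose radii have sum $r_0$. There are finite families $\cB(t)$, $t\ge0$, of disjoint closed balls with the following properties. Their unions $N_t$ increase with $t$ and contain the given balls. Each ball of $\cB(t)$ contains one of the given balls, and the radii $r_B$ have sum $e^tr_0$. For Borel functions $h\ge0$,
\begin{equation}\label{growth}
\int_0^{t_1}\sum_{B\in\cB(t)}r_B\int_{\partial B}h\,d\cH^{k-1}\,dt\le\int_{N_{t_1}\setminus N_0}h\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Two intersecting balls lie in a ball whose radius is the sum of their radii. Merge balls in this way until they are disjoint. Dilate them about their centres by $e^t$ until two of them touch, merge again, and continue. There are finitely many mergers. Between them the spheres sweep out disjoint annuli with $dr_B=r_B\,dt$, which gives \eqref{growth}.
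\end{proof}

The second lemma is the homotopy invariance of the extension property from \cite{HL}. Superscripts denote skeleta.

\begin{lemma}\label{topology}
Let $k\ge1$, and let $X\subset Z$ and $Y$ be finite CW complexes, with $X$ a subcomplex of $Z$. Let $\beta\colon X\to Y$ and $\alpha\colon Y\to Z$ be cellular maps such that $\alpha\circ\beta$ is homotopic to the inclusion. Let $f\colon Z^k\to\cN$ be continuous. If $f\circ\alpha|_{Y^{k-1}}$ extends continuously to $Y$, then $f|_{X^{k-1}}$ extends continuously to $X$.
\end{lemma}

\begin{proof}
By cellular approximation, we may assume that the homotopy maps $X^{k-1}\times[0,1]$ into $Z^k$. If $F$ is the extension to $Y$, then $f$ is homotopic on $X^{k-1}$ to $f\circ\alpha\circ\beta=F\circ\beta$. The last map is defined on $X$, and the homotopy extension property gives the claim.
\end{proof}

Taking $X=Z$ and $Y$ to be two triangulations of $\Ob$ shows that $(E_k)$ is independent of the triangulation. Taking $Y$ to be a point shows that it holds for contractible $\Omega$. For $k\le1$, it holds because $\cN$ is connected.

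\end{document}
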